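\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bx}{\mathbf x}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\SQ}{\mathtt{SQ}}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title[A short proof of dimension reduction for the GPE]{A short proof of dimension reduction for strongly interacting anisotropic Bose-Einstein condensates}
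\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bao, Le Treust and M\'ehats proved that the strong confinement limit and the semiclassical limit commute for the Gross-Pitaevskii equation with an anisotropic harmonic trap and WKB data, and they obtained convergence rates. We give a short proof of their result, under slightly weaker regularity assumptions. Existence, uniqueness and all the error bounds follow from one stability inequality. The averaging step needs neither a corrector nor an integration by parts in time, because the mean of the solution over one period already solves the averaged equation to the required order.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is concerned with the reduction of the Gross-Pitaevskii equation (GPE) to a lower dimension, when the trap is strongly anisotropic and the interaction is not weak. The result is due to Bao, Le Treust and M\'ehats \cite{BLM}. Our contribution is a simpler proof.

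In dimensionless variables $\bx=(x,z)\in\RR^n\times\RR^d$, with $n,d\geq1$, the wavefunction of the condensate satisfies
\begin{equation}\label{gpe0}
i\pa_t\Psi=-\frac12\Delta\Psi+\frac12\Big(|x|^2+\frac{|z|^2}{\eps^4}\Big)\Psi+\beta|\Psi|^2\Psi .
\end{equation}
Here $\eps^2$ is the ratio of the two trap frequencies and $\beta>0$ measures the interaction. The physical case is $n+d=3$.

\subsection{Scaling assumptions}
As in \cite{BLM}, we set $\alpha=\eps^{2d/n}\beta^{-2/n}$ and
\[
\Psi^{\eps,\alpha}(t,x,z)=\eps^{d/2}\alpha^{-n/4}e^{itd/(2\eps^2)}\,\Psi(t,\alpha^{-1/2}x,\eps z).
\]
Then \eqref{gpe0} becomes
\begin{equation}\label{gpe}
i\alpha\pa_t\Psi^{\eps,\alpha}=\Big(\frac{\alpha}{\eps^2}\calH_z-\frac{\alpha^2}{2}\Delta_x+\frac{|x|^2}{2}+\alpha|\Psi^{\eps,\alpha}|^2\Big)\Psi^{\eps,\alpha},
\end{equation}
where $\calH_z=\frac12(-\Delta_z+|z|^2-d)$ has spectrum $\NN$. The initial data are of WKB type, with a real phase $S_0$:
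\begin{equation}\label{init}
\Psi^{\eps,\alpha}(0,x,z)=A_0(x,z)e^{iS_0(x)/\alpha}.
\end{equation}

The limit $\eps\to0$ with $\alpha=1$ corresponds to weak interactions and was justified in \cite{BMSW,BCM,BCCM}. Related weakly interacting models, with rotation or with a magnetic field, are treated in \cite{MS,FMS}. When $\beta$ is fixed or large, $\alpha$ tends to zero with $\eps$, and one needs estimates that are uniform in both parameters. These were obtained in \cite{BLM}, and the same techniques were applied to dipolar gases in \cite{BLM2}.

\subsection{Heuristics}
Let $S$ solve the eikonal equation
\begin{equation}\label{eik}
\pa_tS+\frac{|\nabla_xS|^2}{2}+\frac{|x|^2}{2}=0,\qquad S(0,x)=S_0(x),
\end{equation}
and remove both fast oscillations by writing
\begin{equation}\label{filter}
\Psi^{\eps,\alpha}=e^{iS/\alpha}e^{-it\calH_z/\eps^2}A^{\eps,\alpha}.
\end{equation}
The nonlinearity is then described by a $2\pi$-periodic function of $\theta=t/\eps^2$, which we introduce together with its mean:
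\[
F(\theta,u)=e^{i\theta\calH_z}\Big(\big|e^{-i\theta\calH_z}u\big|^2e^{-i\theta\calH_z}u\Big),\qquad
F_{av}(u)=\frac1{2\pi}\int_0^{2\pi}F(\theta,u)\,d\theta .
\]
For $(\eps,\alpha)\in[0,1]^2$, define
\begin{gather*}
L_\alpha(t)=-\nabla_xS(t)\cdot\nabla_x-\frac12\Delta_xS(t)+\frac{i\alpha}{2}\Delta_x,\\
f_\eps(t,u)=-iF(t/\eps^2,u)\quad\text{if }\eps>0,\qquad f_0(t,u)=-iF_{av}(u),
\end{gather*}
and consider the problem
\begin{equation}\label{amp}
\pa_tA^{\eps,\alpha}=L_\alpha(t)A^{\eps,\alpha}+f_\eps(t,A^{\eps,\alpha}),\qquad A^{\eps,\alpha}(0)=A_0 .
\end{equation}
For $\eps,\alpha>0$, this is \eqref{gpe}--\eqref{init} in the unknown \eqref{filter}. The cases $\eps=0$, $\alpha=0$ and $\eps=\alpha=0$ are the three limit models of \cite{BLM}. The last one is a transport equation, and we write $A=A^{0,0}$ for its solution.

We measure how far a function $u$ is from solving the equation by its \emph{defect}
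\[
\calR_{\eps,\alpha}[u]=\pa_tu-L_\alpha(t)u-f_\eps(t,u).
\]
Two functions with small defects and close initial values should stay close. Each limit then comes down to finding a function with a small defect.

\subsubsection*{a) Strong confinement limit}
The function $A^{\eps,\alpha}$ is not an approximate solution of the averaged equation, since $f_\eps-f_0$ is of order one. However, $A^{\eps,\alpha}$ and $L_\alpha$ change only by $\calO(\eps^2)$ during one period $2\pi\eps^2$. The mean of $A^{\eps,\alpha}$ over $[t,t+2\pi\eps^2]$ is therefore $\calO(\eps^2)$-close to $A^{\eps,\alpha}(t)$, and its defect $\calR_{0,\alpha}$ is $\calO(\eps^2)$.

\subsubsection*{b) Semiclassical limit}
Here no modification is needed, since $\calR_{\eps,\alpha}[A^{\eps,0}]=-\frac{i\alpha}{2}\Delta_xA^{\eps,0}$.

\subsection{Main results}

\subsubsection{Existence, uniqueness and uniform bounds}
The amplitudes belong to the spaces
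\[
B^k=\{u\in H^k(\RR^{n+d}):\ |\bx|^ku\in L^2(\RR^{n+d})\},\qquad k\in\NN .
\]
For $k\geq2$, let $\SQ_k$ be the set of real $C^k$ functions on $\RR^n$ whose derivatives of orders $2$ to $k$ are bounded. We write $S\in C([0,T];\SQ_k)$ when the derivatives $\pa_x^\kappa S$, $|\kappa|\leq k$, are continuous on $[0,T]\times\RR^n$, and those with $|\kappa|\geq2$ are bounded there (see Remark \ref{rem:top}).

\begin{theorem}\label{th:wp}
Let $m,s$ be integers with $m>\frac{n+d}{2}$, $m\geq3$ and $s\geq m+2$. Let $A_0\in B^m$ and $S_0\in\SQ_s$.
\begin{enumerate}[(i)]
\item For some $T>0$, equation \eqref{eik} has a unique solution
\[
S\in C([0,T];\SQ_s)\cap C^s([0,T]\times\RR^n).
\]
\item There is $\overline T\in(0,T]$ such that, for every $(\eps,\alpha)\in[0,1]^2$, problem \eqref{amp} has a unique solution
\[
A^{\eps,\alpha}\in C([0,\overline T];B^m)\cap C^1([0,\overline T];B^{m-2}).
\]
\item The family $(A^{\eps,\alpha})_{(\eps,\alpha)\in[0,1]^2}$ is bounded in this space.
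\end{enumerate}
\end{theorem}

\subsubsection{The limits $\eps\to0$ and $\alpha\to0$}

\begin{theorem}\label{th:lim}
Under the assumptions of Theorem \ref{th:wp}, there is a constant $C$ such that the following bounds hold for all $(\eps,\alpha)\in[0,1]^2$.
\begin{enumerate}[(i)]
\item Averaging:
\begin{equation}\label{err1}
\|A^{\eps,\alpha}-A^{0,\alpha}\|_{L^\infty([0,\overline T];B^{m-2})}\leq C\eps^2 .
\end{equation}
\item Semiclassical limit:
\begin{equation}\label{err2}
\|A^{\eps,\alpha}-A^{\eps,0}\|_{L^\infty([0,\overline T];B^{m-2})}\leq C\alpha .
\end{equation}
\item Joint limit:
\begin{equation}\label{err3}
\|A^{\eps,\alpha}-A\|_{L^\infty([0,\overline T];B^{m-2})}\leq C(\eps^2+\alpha).
\end{equation}
\end{enumerate}
\end{theorem}

These statements contain Theorems 1.3 and 1.4 of \cite{BLM}. The hypotheses there, $m>\frac{n+d}{2}+2$ and $S_0\in\SQ_{s+1}$, imply ours. The five estimates there are \eqref{err1}--\eqref{err3}, the case $\alpha=0$ of \eqref{err1}, and the case $\eps=0$ of \eqref{err2}. Since $e^{-it\calH_z/\eps^2}$ is uniformly bounded on $B^{m-2}$, we also recover the formulation in terms of wavefunctions.

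\begin{corollary}
Let $(\eps,\alpha)\in(0,1]^2$, let $\Psi^{\eps,\alpha}$ be the solution \eqref{filter} of \eqref{gpe}--\eqref{init}, and let $\Phi^\alpha=e^{iS/\alpha}A^{0,\alpha}$. Then, on $[0,\overline T]$,
\[
\big\|e^{-iS/\alpha}\big(\Psi^{\eps,\alpha}-e^{-it\calH_z/\eps^2}\Phi^\alpha\big)\big\|_{B^{m-2}}\leq C\eps^2,\qquad
\big\|e^{-iS/\alpha}\Phi^\alpha-A\big\|_{B^{m-2}}\leq C\alpha .
\]
\end{corollary}

\subsubsection{Comparison with earlier proofs}
In \cite{BLM}, existence is obtained by iterating a linear problem. That problem is solved through the Schr\"odinger group when $\alpha>0$. When $\alpha=0$, it is solved by two successive limits, which involve regularizing the data, the source and the phase. The averaging estimate uses the primitive $\int_0^\theta(F-F_{av})$ and its differential in $u$. One integrates by parts in time in each part of the norm, substitutes the equation again, and bounds the five resulting terms. For an autonomous linear part and no semiclassical parameter, \cite{FMS} has a shorter argument through Duhamel's formula, following \cite{BCM,MS}. It rests on the same primitive and its differential.

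None of these steps is needed here. We work with a norm on $B^k$ that is diagonal in the Hermite basis, so a single Galerkin scheme solves the nonlinear problem for all $(\eps,\alpha)\in[0,1]^2$. Its convergence, uniqueness and the two limits all follow from Lemma \ref{lem:stab}. The averaging estimate is reduced to the identity \eqref{key}, and uses only the Lipschitz continuity and the periodicity of $F$.

The individual tools are classical. Local means in time were used for ordinary differential equations by Eckhaus \cite{Eck}; see also \cite[Chapter 4]{SVM}. Norms built from creation operators appear in \cite{BT}. Continuity in the top norm is obtained as for symmetric hyperbolic systems \cite[Chapter 2]{Maj}. The use of characteristics for \eqref{eik}, the commutator and Lipschitz bounds, and the semiclassical step have counterparts in \cite{BLM,Car}, and are proved in full below. Apart from elementary analysis, we rely only on the two standard facts (F1) and (F2) about Sobolev norms stated in Section \ref{sec:wp}.

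\medskip
Theorem \ref{th:wp} is proved in Section \ref{sec2} and Theorem \ref{th:lim} in Section \ref{sec3}.

\section{Proof of Theorem \ref{th:wp}: existence and uniform bounds}\label{sec2}

Item (i) is Proposition \ref{prop:eik}. Items (ii) and (iii) will follow from Proposition \ref{prop:wp}.

\subsection{The eikonal equation}

\begin{proposition}\label{prop:eik}
Let $S_0\in\SQ_s$ with $s\geq2$, and let $T\in(0,\pi/2)$ satisfy $\|\nabla^2S_0\|_{L^\infty}\tan T\leq\frac12$. Then \eqref{eik} has a unique solution $S\in C([0,T];\SQ_s)\cap C^s([0,T]\times\RR^n)$. Moreover, on $[0,T]\times\RR^n$,
\begin{equation}\label{Sbounds}
|\nabla_xS|+\sum_{1\leq|\kappa|\leq s-1}|\pa_t\pa_x^\kappa S|\leq C(1+|x|).
\end{equation}
\end{proposition}

\begin{proof}
Set
\begin{gather*}
X(t,y)=y\cos t+\nabla S_0(y)\sin t,\qquad \Xi(t,y)=-y\sin t+\nabla S_0(y)\cos t,\\
\Sigma(t,y)=S_0(y)+\frac12\int_0^t\big(|\Xi|^2-|X|^2\big)(\tau,y)\,d\tau .
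\end{gather*}
For $t\in[0,T]$, the map $X(t,\cdot)/\cos t$ differs from the identity by a $\frac12$-Lipschitz map. Hence $X(t,\cdot)$ is bijective and $(D_yX)^{-1}$ is uniformly bounded. By the implicit function theorem, the inverse $Y(t,x)$ is $C^{s-1}$ in $(t,x)$.

Since $\pa_tX=\Xi$ and $\pa_t\Xi=-X$, the vectors $\nabla_y\Sigma$ and $(D_yX)^{\mathsf T}\Xi$ have the same time derivative. They agree at $t=0$, so they are equal. The function $S(t,x)=\Sigma(t,Y(t,x))$ thus satisfies $\nabla_xS=\Xi(t,Y)$. Differentiating $S(t,X)=\Sigma$ in $t$ then gives \eqref{eik}. Both $\nabla_xS$ and $\pa_tS$ are $C^{s-1}$, so $S$ is $C^s$. By the chain rule, for $2\leq|\kappa|\leq s$, the derivative $\pa_x^\kappa S$ is a polynomial in $\cos t$, $\sin t$, the entries of $(D_yX)^{-1}$ and the derivatives of $S_0$ of orders $2$ to $s$, evaluated at $y=Y$. It is therefore bounded.

In particular $|\nabla_xS|\leq C(1+|x|)$. Now apply $\pa_x^\kappa$ to \eqref{eik}, with $1\leq|\kappa|\leq s-1$. Each product in the Leibniz expansion of $\pa_x^\kappa|\nabla_xS|^2$ has at most one unbounded factor, and \eqref{Sbounds} follows.

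Finally, if $\widetilde S$ is another solution, then $S-\widetilde S$ vanishes at $t=0$ and is constant along the flow of $\frac12\nabla_x(S+\widetilde S)$. This field is globally Lipschitz in $x$, so $S=\widetilde S$.
\end{proof}

\begin{remark}\label{rem:top}
No topology on $\SQ_s$ is specified in \cite{BLM}. The one used here, local uniform convergence with uniform bounds, cannot be replaced by uniform convergence of the derivatives on $\RR^n$. Indeed, for $n=1$ and $S_0=-\cos x$, the formulas above give $\pa_x^2S(t,2\pi j\cos t)=\frac{\cos t-\sin t}{\cos t+\sin t}$ for all integers $j$. But for each small $t>0$ there is $j$ with $S_0''(2\pi j\cos t)\leq0$.
\end{remark}

\subsection{Stability and well-posedness}\label{sec:wp}
From now on, the assumptions of Theorem \ref{th:wp} are in force. Constants $C$ depend only on $n,d,m,T$ and $S_0$, and a subscript indicates any further dependence. They never depend on $\eps$ or $\alpha$.

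Let $(h_\nu)_{\nu\in\NN^{n+d}}$ be the orthonormal Hermite basis of $L^2(\RR^{n+d})$, and let $\hat u(\nu)$ be the coefficients of $u$ in this basis. We use two standard facts.

\begin{enumerate}[(F1)]
\item For $k\in\NN$, the quantities
\[
\|u\|_{H^k}+\big\||\bx|^ku\big\|_{L^2},\quad
\sum_{|\mu|+|\gamma|\leq k}\|\bx^\mu\pa^\gamma u\|_{L^2},\quad
\Big(\sum_\nu(1+|\nu|)^k|\hat u(\nu)|^2\Big)^{1/2}
\]
are finite for the same $u\in L^2$ and are equivalent norms on $B^k$; see \cite{Hel,BCM}. Applied in the variable $x$ alone, this also shows that the norm used in \cite{BLM} is equivalent to them.
\item Since $m>\frac{n+d}{2}$, the space $H^m$ is an algebra embedded in $L^\infty$. By interpolation, $\|uv\|_{H^k}\leq C\|u\|_{H^m}\|v\|_{H^k}$ for $0\leq k\leq m$.
\end{enumerate}

The creation operators $c_j=\bx_j-\pa_{\bx_j}$, $1\leq j\leq n+d$, commute with each other and satisfy $c_jh_\nu=\sqrt{2(\nu_j+1)}\,h_{\nu+e_j}$. We equip $B^k$ with the real scalar product
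\[
(u,v)_k=\sum_{|\kappa|\leq k}\RE\int\overline{c^\kappa u}\;c^\kappa v\,d\bx
=\RE\sum_\nu w_k(\nu)\,\overline{\hat u(\nu)}\,\hat v(\nu),
\]
where $w_k(\nu)=\sum_{|\kappa|\leq k}2^{|\kappa|}(\nu+\kappa)!/\nu!$ is comparable to $(1+|\nu|)^k$. By (F1), the associated norm $\|\cdot\|_k$ is equivalent to the previous ones. The first expression is suited to commutators. The second shows that $e^{i\theta\calH_z}$ is a strongly continuous group of isometries of $B^k$. It also shows that the projection $P_N$ onto $\operatorname{span}\{h_\nu:|\nu|\leq N\}$ is orthogonal in every $B^k$, and that
\begin{equation}\label{interp}
\|(1-P_N)u\|_0\leq CN^{-1/2}\|u\|_1,\qquad \|u\|_2\leq C\|u\|_0^{1-2/m}\|u\|_m^{2/m}.
\end{equation}
Finally, by (F1), derivatives map $B^{k+1}$ boundedly into $B^k$, and the Leibniz rule gives, for $p\in\{0,1\}$ and $k\leq m$,
\begin{equation}\label{mult}
\|\phi u\|_k\leq CK\|u\|_{k+p}\quad\text{if }|\pa^\gamma\phi(x)|\leq K(1+|x|)^p\text{ for all }|\gamma|\leq k .
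\end{equation}

\begin{lemma}\label{lem:est}
Let $(\eps,\alpha)\in[0,1]^2$, $t,t'\in[0,T]$ and $0\leq k\leq m$. For $u\in B^{k+2}$,
\begin{align}
\|L_\alpha(t)u\|_k&\leq C\|u\|_{k+2},\label{Lb}\\
\|(L_\alpha(t)-L_\alpha(t'))u\|_k&\leq C|t-t'|\,\|u\|_{k+2}\quad\text{if }k\leq m-2,\label{Llip}\\
|(L_\alpha(t)u,u)_k|&\leq C\|u\|_k^2.\label{Lskew}
\end{align}
The map $f_\eps:[0,T]\times B^m\to B^m$ is continuous, $f_\eps(t,0)=0$, and for $u,v\in B^m$,
\begin{equation}\label{flip}
\|f_\eps(t,u)-f_\eps(t,v)\|_k\leq C\big(\|u\|_m+\|v\|_m\big)^2\|u-v\|_k .
\end{equation}
\end{lemma}

\begin{proof}
Estimates \eqref{Lb} and \eqref{Llip} follow from \eqref{mult} and Proposition \ref{prop:eik}, because $s\geq m+2$.

By \eqref{Lb} and density, it suffices to prove \eqref{Lskew} for $u$ in the Schwartz class. Write $L=L_\alpha(t)$. An integration by parts shows that $(Lv,v)_0=0$ for Schwartz functions $v$, so
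\[
(Lu,u)_k=\sum_{|\kappa|\leq k}\big([c^\kappa,L]u,c^\kappa u\big)_0 .
\]
We have $[c_j,L]=0$ for $j>n$, while for $j\leq n$
\[
[c_j,L]=\pa_jS-i\alpha\pa_j+\nabla_x\pa_jS\cdot\nabla_x+\tfrac12\Delta_x\pa_jS .
\]
By \eqref{mult}, this operator is uniformly bounded from $B^{l+1}$ to $B^l$ for $l\leq m-1$, as only derivatives of $S$ of order at most $l+3\leq s$ occur. Now $[c^\kappa,L]$ is a sum of terms $c^{\kappa'}[c_j,L]c^{\kappa''}$ with $|\kappa'|+|\kappa''|=|\kappa|-1$. It is therefore uniformly bounded from $B^k$ to $L^2$, which proves \eqref{Lskew}.

By (F1), (F2) and $\||\bx|^kuv\|_{L^2}\leq\|u\|_{L^\infty}\||\bx|^kv\|_{L^2}$, we have $\|uv\|_k\leq C\|u\|_m\|v\|_k$. The identity
\[
|u|^2u-|v|^2v=(|u|^2+|v|^2)(u-v)+uv\,\overline{(u-v)}
\]
then gives \eqref{flip} for $F(0,\cdot)$. Since $e^{i\theta\calH_z}$ is a strongly continuous group of isometries, $F$ is continuous and the same bound holds for every $F(\theta,\cdot)$, hence also for the mean $F_{av}$.
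\end{proof}

The next inequality is the only comparison argument in the paper.

\begin{lemma}[Stability]\label{lem:stab}
Let $(\eps,\alpha)\in[0,1]^2$ and $0\leq k\leq m-2$. Let $I\subset[0,T]$ be an interval and $t_0\in I$. If $u,v\in C^1(I;B^k)$ take their values in the ball $\{\|\cdot\|_m\leq R\}$ of $B^m$, then
\[
\sup_I\|u-v\|_k\leq C_R\Big(\|u(t_0)-v(t_0)\|_k+\sup_I\big\|\calR_{\eps,\alpha}[u]-\calR_{\eps,\alpha}[v]\big\|_k\Big).
\]
\end{lemma}

\begin{proof}
Put $w=u-v$ and $r=\calR_{\eps,\alpha}[u]-\calR_{\eps,\alpha}[v]$. Since $w(t)\in B^{k+2}$, estimates \eqref{Lskew} and \eqref{flip} give
\[
\Big|\frac{d}{dt}\|w\|_k^2\Big|=2\big|\big(L_\alpha w+f_\eps(t,u)-f_\eps(t,v)+r,\,w\big)_k\big|\leq C_R\|w\|_k^2+\|r\|_k^2 .
\]
Gronwall's lemma concludes the proof.
\end{proof}

\begin{proposition}\label{prop:wp}
For each $M>0$ there are $T_M,K_M>0$ with the following property. Let $(\eps,\alpha)\in[0,1]^2$, $t_0\in[0,T]$, $\|a\|_m\leq M$ and $I=[0,T]\cap[t_0-T_M,t_0+T_M]$. Then the problem $\calR_{\eps,\alpha}[u]=0$, $u(t_0)=a$, has a unique solution $u\in C(I;B^m)\cap C^1(I;B^{m-2})$. For $t\in I$, it satisfies $\|\pa_tu(t)\|_{m-2}\leq C_M$ and
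\begin{equation}\label{apriori}
\|u(t)\|_m^2\leq\|a\|_m^2+K_M|t-t_0|\leq4M^2 .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} In the range of $P_N$, consider the ordinary differential equation
\[
\pa_tu_N=P_N\big(L_\alpha(t)u_N+f_\eps(t,u_N)\big),\qquad u_N(t_0)=P_Na .
\]
By Lemma \ref{lem:est}, its right-hand side is continuous, and locally Lipschitz in $u_N$. Since $P_N$ is orthogonal in $B^m$, estimates \eqref{Lskew} and \eqref{flip} give
\[
\Big|\frac{d}{dt}\|u_N\|_m^2\Big|=2\big|\big(L_\alpha u_N+f_\eps(t,u_N),u_N\big)_m\big|\leq C\big(\|u_N\|_m^2+\|u_N\|_m^4\big).
\]
As long as $\|u_N\|_m\leq2M$, this is at most $K_M:=C(4M^2+16M^4)$. With $T_M=3M^2/K_M$, it follows that $u_N$ exists on $I$ and satisfies \eqref{apriori}.

\emph{Step 2: convergence.} Since $m\geq3$, estimates \eqref{interp}, \eqref{Lb} and \eqref{flip} yield
\[
\|\calR_{\eps,\alpha}[u_N]\|_0=\big\|(1-P_N)\big(L_\alpha u_N+f_\eps(t,u_N)\big)\big\|_0\leq C_MN^{-1/2}.
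\]
By Lemma \ref{lem:stab} with $k=0$, the sequence $(u_N)$ is Cauchy in $C(I;L^2)$. Its limit $u$ satisfies $u(t_0)=a$ and, by Fatou's lemma, \eqref{apriori}. By \eqref{interp}, the convergence also holds in $C(I;B^2)$. Hence $\pa_tu_N$ converges to $L_\alpha u+f_\eps(t,u)$ in $C(I;L^2)$, so $u\in C^1(I;L^2)$ and $\calR_{\eps,\alpha}[u]=0$. Lemma \ref{lem:stab} also gives uniqueness, on any interval, among the solutions that are $C^1$ in $L^2$ and bounded in $B^m$.

\emph{Step 3: continuity.} Let $t_1\in I$. Apply Steps 1 and 2 with $(t_1,u(t_1),2M)$ in place of $(t_0,a,M)$. By uniqueness, the new solution equals $u$ near $t_1$, so \eqref{apriori} gives
\[
\limsup_{t\to t_1}\|u(t)\|_m\leq\|u(t_1)\|_m .
\]
Being bounded in $B^m$ and continuous in $L^2$, the function $u$ is weakly continuous in the Hilbert space $B^m$. These two facts imply $u(t)\to u(t_1)$ in $B^m$. Thus $u\in C(I;B^m)$. By Lemma \ref{lem:est}, $\pa_tu=L_\alpha u+f_\eps(t,u)$ is then continuous in $B^{m-2}$, with norm at most $C_M$.
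\end{proof}

Items (ii) and (iii) of Theorem \ref{th:wp} follow by taking $t_0=0$, $a=A_0$, $M=1+\|A_0\|_m$ and $\overline T=\min(T,T_M)$. \qed

\section{Proof of Theorem \ref{th:lim}: the limits $\eps\to0$ and $\alpha\to0$}\label{sec3}

In this section, constants may also depend on $M=1+\|A_0\|_m$. By Proposition \ref{prop:wp}, for all $(\eps,\alpha)\in[0,1]^2$ and $t,t'\in[0,\overline T]$,
\begin{equation}\label{unif}
\|A^{\eps,\alpha}(t)\|_m\leq2M,\qquad\|A^{\eps,\alpha}(t)-A^{\eps,\alpha}(t')\|_{m-2}\leq C|t-t'| .
\end{equation}

\subsubsection*{The strong confinement limit: proof of \eqref{err1}}
Let $\eps\in(0,1]$ and $\alpha\in[0,1]$. Put $u=A^{\eps,\alpha}$ and $\delta=2\pi\eps^2$. If $\delta\geq\overline T$, then \eqref{err1} follows from \eqref{unif}, since $u$ and $A^{0,\alpha}$ have the same initial value. Otherwise, define on $I=[0,\overline T-\delta]$ the mean over one period
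\[
v(t)=\frac1\delta\int_t^{t+\delta}u(\tau)\,d\tau .
\]
Then $v\in C^1(I;B^{m-2})$, and \eqref{unif} gives
\begin{equation}\label{close}
\|v(t)\|_m\leq2M,\qquad\|u(\tau)-v(t)\|_{m-2}\leq C\delta\quad\text{for }t\leq\tau\leq t+\delta .
\end{equation}
By the equation for $u$, and because $f_\eps$ is $\delta$-periodic in time with mean $f_0$,
\[
\pa_tv(t)=\frac1\delta\int_t^{t+\delta}\big(L_\alpha(\tau)u(\tau)+f_\eps(\tau,u(\tau))\big)\,d\tau,\qquad
f_0(t,v(t))=\frac1\delta\int_t^{t+\delta}f_\eps(\tau,v(t))\,d\tau .
\]
The defect of $v$ in the averaged equation is therefore
\begin{equation}\label{key}
\calR_{0,\alpha}[v](t)=\frac1\delta\int_t^{t+\delta}\Big[\big(L_\alpha(\tau)-L_\alpha(t)\big)u(\tau)+f_\eps(\tau,u(\tau))-f_\eps(\tau,v(t))\Big]\,d\tau .
\end{equation}
By \eqref{Llip}, \eqref{flip} and \eqref{close}, the integrand has norm at most $C\delta$ in $B^{m-2}$. Also $\|v(0)-A_0\|_{m-2}\leq C\delta$ by \eqref{close}. Lemma \ref{lem:stab}, with parameters $(0,\alpha)$ and $k=m-2$, gives $\|v-A^{0,\alpha}\|_{m-2}\leq C\delta$ on $I$. Hence $\|u-A^{0,\alpha}\|_{m-2}\leq C\delta$ on $I$, again by \eqref{close}. On the remaining interval $[\overline T-\delta,\overline T]$, both functions vary by at most $C\delta$ in $B^{m-2}$, by \eqref{unif}. This proves \eqref{err1}.

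\subsubsection*{The semiclassical limit: proof of \eqref{err2}}
For all $(\eps,\alpha)\in[0,1]^2$, \eqref{unif} gives
\[
\big\|\calR_{\eps,\alpha}[A^{\eps,0}]\big\|_{m-2}=\frac\alpha2\,\|\Delta_xA^{\eps,0}\|_{m-2}\leq C\alpha .
\]
Lemma \ref{lem:stab}, applied to $A^{\eps,\alpha}$ and $A^{\eps,0}$ with $k=m-2$, yields \eqref{err2}.

\medskip
Adding \eqref{err1} to the case $\eps=0$ of \eqref{err2} gives \eqref{err3}. \qed

\end{document}
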